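\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\db}{\dim_{\mathrm{box}}}
\newcommand{\udb}{\overline{\dim}_{\mathrm{box}}}

\title{Integrability of the Brouwer degree from a pointwise bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Olbermann's theorem that the Brouwer degree of a map $u\in C^{0,\alpha}(U;\R^n)$ belongs to $L^p(\R^n)$ for $1\leq p<\frac{n\alpha}{d}$, where $d$ is the box dimension of the boundary of the bounded open set $U\subset\R^n$. The integral formula for the degree, applied to a rescaled extension of $u|_{\partial U}$, bounds the degree pointwise by a superposition of characteristic functions of cubes. The theorem then follows from Minkowski's inequality, with an explicit constant. No duality, elliptic estimates, interpolation or Whitney decomposition are needed.
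\end{abstract}

\maketitle

\section{Introduction}
Integrals of the Brouwer degree take over the role of the Jacobian determinant in geometric problems of low regularity, such as the rigidity of $C^{1,\alpha}$ isometric immersions \cite{CDS}. If $U\subset\R^n$ is open and bounded and $u$ is smooth on $\overline U$, the area formula bounds the integral of $|\deg(u,U,\cdot)|$ by that of $|\det Du|$. A H\"older map has no Jacobian in the classical sense, and its degree may fail to be integrable. Olbermann \cite[Theorem 1.1]{Olb} found a sufficient condition that balances the H\"older exponent against the dimension of $\partial U$. The aim of this note is to give a simple proof of his theorem, in the following form. Throughout, $\delta(x):=\dist(x,\partial U)$, and $[u]_\alpha$ is the H\"older seminorm of $u|_{\partial U}$.

\begin{theorem}\label{thm:main}
Let $0<\alpha\leq 1$ and $0<d<n\alpha$. Let $U\subset\R^n$ be open and bounded with $\udb\partial U\leq d$, and let $u\in C^{0,\alpha}(U;\R^n)$. Then $\deg(u,U,\cdot)$ is defined almost everywhere, and for every $1\leq p<\frac{n\alpha}{d}$,
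\[
\|\deg(u,U,\cdot)\|_{L^p(\R^n)}\leq C\,[u]_\alpha^{n/p}\,,\qquad\text{where}\quad
C=2^{n+\frac np}\int_U\delta(x)^{\frac{n\alpha}{p}-n}\dd x<\infty\,.
\]
\end{theorem}

Since $[u]_\alpha\leq\|u\|_{C^{0,\alpha}(U;\R^n)}$, this contains the statement in \cite{Olb}, where $\alpha<1$, $\db\partial U=d\in(n-1,n)$, and the estimate is claimed for $p>1$.

The idea is as follows. Put $\rho=L\delta^\alpha$ with $L>[u]_\alpha$. A one-line formula extends $u|_{\partial U}$ to a map $v$ with $|Dv_i|\leq\rho/\delta$. Division by a positive function does not change the degree at the origin, so we may compute $\deg(u,U,y)$ from the map
\[
w=\frac{v-y}{\rho}\,.
\]
Only the set where $w$ lies in the cube $Q=(-1,1)^n$ matters, and there $|Dw_i|\leq 2/\delta$. This gives
\begin{equation}\label{eq:point}
|\deg(u,U,y)|\leq 2^n\int_U\chi_Q\left(\frac{v(x)-y}{\rho(x)}\right)\frac{\dd x}{\delta(x)^n}\,.
\end{equation}
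As a function of $y$, the integrand is a multiple of the characteristic function of a cube of side $2\rho(x)$. It remains to take the $L^p$ norm under the integral sign.

The proof in \cite{Olb} proceeds by duality. A test function in $L^{p'}$ is written as the divergence of a H\"older vector field, by means of the Calder\'on--Zygmund and Morrey inequalities. This leads to $n$ auxiliary maps, whose weak Jacobians are estimated by real interpolation and integrated over a Whitney decomposition. The simplest earlier proof that we know of, and the closest to ours, is due to De Lellis and Inauen \cite{DI}. They obtain the case $p=1$ from the area formula, applied to an extension with gradient of order $\delta^{\alpha-1}$, and from the integrability of powers of $\delta$. We take both the use of such an extension and this integrability from their work. For $p>1$ they retain Olbermann's duality argument, with its elliptic estimates and auxiliary maps. The bound \eqref{eq:point} removes that whole step and treats all $p$ at once. Further proofs, in more general settings, have been given by Z\"ust \cite{Zust} and Bouafia \cite{Bou} using currents. For closed planar curves, see also \cite{Gal}.

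The extension formula that we use is McShane's \cite{McS}. The idea of estimating a degree through the set where an extension comes close to a given point goes back to Bourgain, Brezis and Mironescu \cite{BBM} and Bourgain, Brezis and Nguyen \cite{BBN}. They consider maps between spheres, and ``close'' refers to a fixed threshold. Here the threshold $\rho(x)$ shrinks at the boundary, so that a single estimate holds for all $y\notin u(\partial U)$ and can be integrated in $y$.

For completeness we also give a short proof of the supplement to Theorem \ref{thm:main} in \cite[Theorem 1.2]{Olb}, which shows that the exponent $\frac{n\alpha}{d}$ cannot be increased.

\begin{theorem}\label{thm:conv}
Let $0<\alpha<1$, $n-1<d<n$ and $1\leq p<\infty$.
\begin{itemize}
\item[(i)] Suppose $p<\frac{n\alpha}{d}$. If $U\subset\R^n$ is open and bounded with $\db\partial U=d$, then $u\mapsto\deg(u,U,\cdot)$ is continuous from $C^{0,\alpha}(U;\R^n)$ to $L^p(\R^n)$.
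\item[(ii)] Suppose $p>\frac{n\alpha}{d}$. Then for some open bounded $U\subset\R^n$ with $\db\partial U=d$ and some sequence $u_k\to0$ in $C^{0,\alpha}(U;\R^n)$, the norms $\|\deg(u_k,U,\cdot)\|_{L^p}$ are finite and tend to infinity.
\end{itemize}
\end{theorem}

Section \ref{sec:prelim} contains the standard facts that we need about the degree, the box dimension and the extension of H\"older functions. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, where we also explain how the same argument yields the refinements in \cite{DI} and \cite{Zust}. Section \ref{sec:conv} contains the proof of Theorem \ref{thm:conv}.

\subsection*{Notation}
We write $\Leb^n$ for Lebesgue measure, $\chi_A$ for the characteristic function of $A$, and $B(x,r)$ for open balls. The letter $Q$ always denotes the cube $(-1,1)^n$. H\"older maps on $U$ are identified with their continuous extensions to $\overline U$. Constants denoted by $C$ may change from line to line.

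\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the Brouwer degree}
Let $\Omega\subset\R^n$ be open and bounded, $f\in C^0(\overline\Omega;\R^n)$ and $y\notin f(\partial\Omega)$. The integer $\deg(f,\Omega,y)=\deg(f-y,\Omega,0)$ is locally constant in $y$, and it is zero if $\Omega$ is empty. We use three textbook properties, see e.g.~\cite{FG}.
\begin{itemize}
\item[(D1)] \emph{Homotopy.} If $g\in C^0(\overline\Omega;\R^n)$ and $(1-t)f+tg\neq y$ on $\partial\Omega$ for all $t\in[0,1]$, then $\deg(g,\Omega,y)=\deg(f,\Omega,y)$. This applies if $g=f$ on $\partial\Omega$. It also applies if $y=0$ and $g$ is the product of $f$ and a positive continuous function.
\item[(D2)] \emph{Excision.} If $\Omega'\subset\Omega$ is open and contains $f^{-1}(y)$, then $\deg(f,\Omega',y)=\deg(f,\Omega,y)$.
\item[(D3)] \emph{Integral formula.} If $f$ is locally Lipschitz near $\overline\Omega$ and $f(\partial\Omega)\cap Q=\emptyset$, then for every $\varphi\in C_c^\infty(Q)$ with $\int\varphi=1$,
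\[
\deg(f,\Omega,0)=\int_\Omega\varphi(f)\det Df\dd x\,.
\]
\end{itemize}
For smooth $f$, (D3) is the analytic definition of the degree. The Lipschitz case follows by mollification. Indeed, the mollified maps $f_j$ converge uniformly on $\overline\Omega$, so for large $j$ they have the same degree as $f$, and $f_j(\partial\Omega)$ misses a smaller concentric cube containing $\supp\varphi$. Moreover, $Df_j\to Df$ boundedly almost everywhere on $\Omega$.

\subsection{Box dimension}
Let $N_r$ be the least number of closed cubes of side $r$ that cover $\partial U$. The upper box dimension $\udb\partial U$ is the upper limit of $\log N_r/\log(1/r)$ as $r\to0$. If the limit exists, it is denoted by $\db\partial U$. The next lemma is well known, cf.~\cite[Section 2.1]{DI}.

\begin{lemma}\label{lem:box}
Under the assumptions of Theorem \ref{thm:main}, we have $\int_U\delta^{t-n}\dd x<\infty$ for $d<t\leq n$, and $\Leb^n(u(\partial U))=0$.
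\end{lemma}

\begin{proof}
For every $s>d$ we have $N_r\leq Cr^{-s}$ for $0<r\leq1$. The set $\{\delta\leq r\}$ is covered by $N_r$ cubes of side $3r$, so its measure is at most $Cr^{n-s}$. Taking $d<s<t$ and summing over the sets $\{2^{-k-1}<\delta\leq2^{-k}\}$, we get
\[
\int_U\delta^{t-n}\dd x\leq\Leb^n(U)+C\sum_{k\geq0}2^{k(n-t)}2^{-k(n-s)}<\infty\,.
\]
Next, $u(\partial U)$ is covered by $N_r$ sets of diameter at most $Cr^\alpha$. Hence its measure is at most $Cr^{n\alpha-s}$. Take $d<s<n\alpha$ and let $r\to0$.
\end{proof}

\subsection{Extension of H\"older functions}
Fix $L>[u]_\alpha$. For $x\in\overline U$ and $i=1,\dots,n$, set
\begin{equation}\label{eq:ext}
v_i(x):=\min_{\xi\in\partial U}\big(u_i(\xi)+L|x-\xi|^\alpha\big)\,,\qquad
\rho(x):=\min_{\xi\in\partial U}L|x-\xi|^\alpha=L\delta(x)^\alpha\,.
\end{equation}

\begin{lemma}\label{lem:ext}
The functions $v$ and $\rho$ are continuous on $\overline U$ and locally Lipschitz in $U$. We have $v=u$ on $\partial U$, and
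\[
|Dv_i|\leq\frac\rho\delta\,,\qquad|D\rho|\leq\frac\rho\delta\qquad\text{almost everywhere in }U\,.
\]
\end{lemma}

\begin{proof}
For $x\in\partial U$, the H\"older condition shows that the first minimum in \eqref{eq:ext} is attained at $\xi=x$. Thus $v=u$ on $\partial U$. The functions $L|\cdot-\xi|^\alpha$, $\xi\in\partial U$, have $\alpha$-H\"older seminorm at most $L$. On a ball $B(x,r)$ with $x\in U$ and $r<\delta(x)$, they are Lipschitz with constant $L(\delta(x)-r)^{\alpha-1}$. Both bounds are preserved by adding constants and taking minima, so they hold for $v_i$ and $\rho$. Letting $r\to0$ at points of differentiability gives the gradient bound $L\delta^{\alpha-1}=\rho/\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $v$ and $\rho$ be given by \eqref{eq:ext}. Since $\Leb^n(Q)>1$, we can fix $\varphi\in C_c^\infty(Q)$ with $0\leq\varphi\leq1$ and $\int\varphi=1$.

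\begin{lemma}\label{lem:point}
The inequality \eqref{eq:point} holds for every $y\in\R^n\setminus u(\partial U)$.
\end{lemma}

\begin{proof}
On $U$ let $w:=(v-y)/\rho$, and consider the open set
\[
\Omega:=w^{-1}(Q)=\{x\in U:|v_i(x)-y_i|<\rho(x)\text{ for }i=1,\dots,n\}\,.
\]
A point $x\in\overline\Omega\cap\partial U$ would satisfy $|u_i(x)-y_i|\leq\rho(x)=0$ for all $i$, which is excluded. Hence $\overline\Omega\subset U$. It follows that $w$ is locally Lipschitz near $\overline\Omega$ and that $w(\partial\Omega)\cap Q=\emptyset$. Also, $\Omega$ contains $v^{-1}(y)$. Using in turn (D1), (D2), (D1) and (D3), we obtain
\begin{equation}\label{eq:formula}
\begin{split}
\deg(u,U,y)&=\deg(v,U,y)=\deg(v-y,\Omega,0)\\
&=\deg(w,\Omega,0)=\int_\Omega\varphi(w)\det Dw\dd x\,.
\end{split}
\end{equation}
On $\Omega$ we have $|w_i|<1$, so Lemma \ref{lem:ext} gives, almost everywhere,
\[
|Dw_i|=\frac{|Dv_i-w_iD\rho|}{\rho}\leq\frac2\delta\,.
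\]
Therefore $|\det Dw|\leq\prod_i|Dw_i|\leq2^n\delta^{-n}$ on $\Omega$, and \eqref{eq:point} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:box}, the compact set $u(\partial U)$ is a null set. On its complement, the degree is locally constant, hence measurable, and satisfies \eqref{eq:point}. By Minkowski's integral inequality,
\[
\begin{split}
\|\deg(u,U,\cdot)\|_{L^p}
&\leq2^n\int_U\left\|\chi_Q\left(\frac{v(x)-\cdot}{\rho(x)}\right)\right\|_{L^p}\frac{\dd x}{\delta(x)^n}\\
&=2^n\int_U\frac{(2\rho)^{n/p}}{\delta^n}\dd x
=2^{n+\frac np}L^{n/p}\int_U\delta^{\frac{n\alpha}{p}-n}\dd x\,.
\end{split}
\]
The last integral is finite by Lemma \ref{lem:box}, because $d<\frac{n\alpha}{p}\leq n$. Letting $L\downarrow[u]_\alpha$ completes the proof.
\end{proof}

\begin{remark}
The components may have different exponents. Suppose $u_i\in C^{0,\alpha_i}(U)$ with $0<\alpha_i\leq1$ and $\tau:=\sum_i\alpha_i>d$. Extend $u_i$ by \eqref{eq:ext} with its own $\alpha_i$ and $L_i>[u_i]_{\alpha_i}$, and put $\rho_i=L_i\delta^{\alpha_i}$ and $w_i=(v_i-y_i)/\rho_i$. In the proof of Lemma \ref{lem:box}, the sets covering $u(\partial U)$ now lie in boxes of volume $Cr^\tau$. The proof of Lemma \ref{lem:point} is unchanged, and the cube of side $2\rho$ becomes a box with sides $2\rho_i$. Thus for $1\leq p<\tau/d$,
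\[
\|\deg(u,U,\cdot)\|_{L^p}\leq2^{n+\frac np}\prod_{i=1}^n[u_i]_{\alpha_i}^{1/p}\int_U\delta^{\frac\tau p-n}\dd x<\infty\,.
\]
This range of exponents was conjectured in \cite{DI} and established in \cite{Zust}.
\end{remark}

\begin{remark}
The identity \eqref{eq:formula} also gives the fractional Sobolev estimate that is the main result of \cite{DI}. It can be written as
\[
\deg(u,U,y)=\int_U\Phi_x\left(\frac{v(x)-y}{\rho(x)}\right)\frac{\dd x}{\delta(x)^n}\,,
\]
where
\[
\Phi_x(z):=\varphi(z)\det\left(\frac{\delta(x)}{\rho(x)}\big(Dv(x)-z\otimes D\rho(x)\big)\right)\,.
\]
By Lemma \ref{lem:ext}, the functions $\Phi_x\in C_c^\infty(Q)$ are bounded in $C^1$, uniformly for almost every $x$. For $0<\beta<1$, scaling shows that the Gagliardo seminorm of $y\mapsto\Phi_x((v(x)-y)/\rho(x))$ in $W^{\beta,p}(\R^n)$ is at most $C\rho(x)^{n/p-\beta}$. Minkowski's inequality now yields
\[
[\deg(u,U,\cdot)]_{W^{\beta,p}}\leq CL^{\frac np-\beta}\int_U\delta^{\alpha(\frac np-\beta)-n}\dd x\,,
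\]
which is finite for $\beta<\frac np-\frac d\alpha$.
\end{remark}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:conv} (i)}
We argue as in \cite{Olb}. Let $u_k\to u$ in $C^{0,\alpha}(U;\R^n)$ and fix $p<q<\frac{n\alpha}{d}$. The functions $\deg(u_k,U,\cdot)$ are bounded in $L^q$ by Theorem \ref{thm:main}, and they vanish outside a fixed ball by (D2). By (D1), they converge to $\deg(u,U,\cdot)$ at every point outside the null set $u(\partial U)$. Vitali's convergence theorem gives convergence in $L^p$.\qed

\subsection{Proof of Theorem \ref{thm:conv} (ii)}
The example in \cite{Olb} is a domain with self-similar boundary. Since the statement does not require $U$ to be connected, a union of balls suffices.

For $k\geq0$ let $r_k=2^{-k}$ and $m_k=\lceil2^{kd/n}\rceil$. Let $P_k$ be a closed cube of side $4m_kr_k\leq8\cdot2^{-k(1-d/n)}$, and place $P_0,P_1,\dots$ side by side along the first coordinate axis. Divide $P_k$ into $m_k^n$ cubes of side $4r_k$, and put an open ball of radius $r_k$ at the center of each. We call these the balls of generation $k$. Let $U$ be the union of the balls of all generations. Since $d<n$, the set $\bigcup_{k>j}P_k$ lies in a cube of side $C2^{-j(1-d/n)}$. In particular, $U$ is bounded. Covering this cube and the spheres of generations $k\leq j$ separately, and using $d>n-1$, we find
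\[
N_{2^{-j}}\leq C2^{jd}+C\sum_{k\leq j}2^{kd}\,2^{(j-k)(n-1)}\leq C2^{jd}\,.
\]
On the other hand, a cube of side $2^{-j}$ meets a bounded number of the $m_j^n\geq2^{jd}$ spheres of generation $j$. Hence $\db\partial U=d$.

Choose $\alpha<\alpha'<pd/n$. Let $u_k(x)=r_k^{\alpha'-1}(x-c)$ on each ball $B(c,r_k)$ of generation $k$, and $u_k=0$ on all other balls. We have $|u_k|\leq r_k^{\alpha'}$, and each ball of generation $k$ has distance at least $r_k$ from the rest of $U$. It follows that
\[
\|u_k\|_{C^{0,\alpha}(U;\R^n)}\leq Cr_k^{\alpha'-\alpha}\to0\,.
\]
A point $y$ with $0<|y|<r_k^{\alpha'}$ has exactly $m_k^n$ preimages, all with positive Jacobian, and a point with $|y|>r_k^{\alpha'}$ has none. Therefore $\deg(u_k,U,\cdot)=m_k^n\chi_{B(0,r_k^{\alpha'})}$ almost everywhere. This function is in $L^p$, and
\[
\|\deg(u_k,U,\cdot)\|_{L^p}\geq\Leb^n(B(0,1))^{1/p}\,2^{k(d-n\alpha'/p)}\to\infty\,.
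\]
This proves (ii).\qed

\end{document}
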